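\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[labelfont={up,bf},font=it]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\textbf}

\title{Avoidance Coupling in Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, direct construction of a Markovian coupling in
  which up to $n/20$ random walkers take turns to move on the complete
  graph with $n$ vertices, looped or not, and never collide.  This
  simplifies the proof of the $\Omega(n/\log n)$ bound of Angel,
  Holroyd, Martin, Wilson and Winkler, and removes the logarithm.
\end{abstract}

\section{Introduction}

Markov chains are most often coupled in order to bring them together.
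An avoidance coupling has the opposite purpose.  Several walkers take
turns to move on a graph; each of them, watched alone, performs a
simple random walk; and yet no two are ever at the same vertex.  The
notion is due to Angel, Holroyd, Martin, Wilson and Winkler
\cite{AHMWW}, who asked how many walkers can be accommodated on the
complete graph $K_n$, or on its looped version $K_n^*$.

One may picture, as in \cite{F}, a set of transmitters that hop
unpredictably among $n$ frequencies without interfering with each
other.  It is then convenient if no records need be kept, so that each
hop can be chosen by looking only at where everyone is now.  A
coupling with this feature is called Markovian.

The main theorem of \cite{AHMWW} (Theorem~7.1 there) provides Markovian
avoidance couplings of up to $n/(8\log_2 n)$ walkers on $K_n^*$, and
of up to $n/(56\log_2 n)$ walkers on $K_n$.  Its proof begins with a
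coupling of $2^d$ walkers on $2^{d+1}$ or $2^{d+1}+1$ vertices,
develops a sum and a product operation for couplings, and then
assembles a general $n$ from its binary digits, with a further and
more delicate calculation in the loopless case.  The same paper shows
that these ingredients cannot remove the logarithm.  If memory is
allowed, then $n/4$ walkers can be coupled, by \cite{AHMWW} on $K_n^*$
and by Feldheim \cite{F} on $K_n$.  Whether a Markovian coupling can
have linearly many walkers for all $n$ was asked in
\cite[Section~9]{AHMWW}, and is recorded as open by Bates and Sauermann
\cite{BS}, who proved an upper bound of $\lceil n-\log n\rceil$ for
arbitrary avoidance couplings.

We show that a single construction handles both graphs and any number
of walkers up to $n/20$.  The walkers travel around $\Z_n$ in a tight
formation.  In each round they either regroup in a fresh random
formation, or all move by the same amount.  Rounds of the first kind
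supply the possible steps in blocks, and rounds of the second kind
supply the few steps left over.  No couplings need be combined, and
the only arithmetic performed on $n$ is one division with remainder.

Both kinds of round have precedents in \cite{AHMWW}.  The formations,
and the way one replaces another, come from the coupling for special
$n$ in Theorem~6.1 of that paper, while moving in unison is the method
noted there for walkers on a cycle.  Our contribution is to mix the
two so as to fit any $n$, in a way that leaves the walkers nothing to
remember.  Everything we use is proved below.

Avoidance couplings on graphs that are not complete have been studied
by Infeld \cite{I} and by Bates and Podder \cite{BP}.

\section{Preliminaries}

We take the vertex set of $K_n$ and $K_n^*$ to be $\Z_n$, and write
$\|x\|$ for the distance from $x$ to $0$ around the cycle.  An integer
of absolute value less than $n/2$ can be recovered from its residue
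modulo $n$, a fact we use without comment.  A simple random walk is a
sequence whose \df{steps} $X_{t+1}-X_t$ are independent of each other
and of $X_0$, and are uniform on $\Z_n\setminus\{0\}$ in the case of
$K_n$, or on $\Z_n$ in the case of $K_n^*$.

Walkers carry distinct integer labels, and $X^{(j)}_t$ denotes the
position of walker $j$ after $t$ \df{rounds}.  Within a round they
move one at a time, in increasing order of label.  They form an
\df{avoidance coupling} if each trajectory $(X^{(j)}_t)_{t\ge0}$ is a
simple random walk, and
\[
X^{(j)}_t\neq X^{(j')}_t
\quad\text{and}\quad
X^{(j)}_{t+1}\neq X^{(j')}_t
\qquad\text{for all $t\ge 0$ and all labels $j<j'$.}
\]
The coupling is \df{Markovian} if the conditional law of each single
move, given the whole history, is a fixed function of the current
positions of the walkers and of whose turn it is.  This is the
definition used in \cite{AHMWW}.  Note that it applies in the middle
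of a round, when the old positions of those who have already moved are
no longer available.

\section{Linearly many walkers for all \boldmath$n$}

\begin{theorem}\label{main}
  Whenever $k\le n/20$, each of $K_n$ and $K_n^*$ admits a Markovian
  avoidance coupling of $k$ walkers.
\end{theorem}

\begin{corollary}[{\cite[Theorem~7.1]{AHMWW}}]
  Markovian avoidance couplings of $k$ walkers exist on $K_n^*$
  whenever $k\le n/(8\log_2 n)$, and on $K_n$ whenever
  $k\le n/(56\log_2 n)$.
\end{corollary}

\begin{proof}
  For $n\ge6$ we have $8\log_2 n>20$, and for $2\le n\le5$ both bounds
  are less than~$1$.
\end{proof}

We prepare for the theorem with two elementary lemmas, one describing
the formations and the other sharing out the steps between the two
kinds of round.  Let $m=2^d$ with $d\ge1$, and put
\[
\omega=m-1,\qquad D=\{\pm1,\pm3,\dots,\pm(m-1)\}.
\]
A \df{shape} is a vector $\eps=(\eps_0,\dots,\eps_{d-1})$ of signs
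$\pm1$.  For an integer $j=\sum_{i<d}j_i2^i$ with binary digits $j_i$,
define
\[
A_j(\eps)=\sum_{i<d}j_i\,\eps_i2^i,\qquad
B_j(\eps)=\sum_{i<d}(1-j_i)\,\eps_i2^i,\qquad
U(\eps)=\sum_{i<d}\eps_i2^i .
\]
Thus $A_j+B_j=U$ for every $j$, while $A_0=0$ and $A_\omega=U$.

\begin{lemma}\label{shapes}
  The map $U$ is a bijection from the set of shapes to $D$.  Moreover,
  for every shape and all distinct $j,j'\in\{0,\dots,\omega\}$:
  \begin{enumerate}
  \item[\rm(a)] $|A_j|\le j$ and $|B_j|\le\omega-j$;
  \item[\rm(b)] $0<|A_j-A_{j'}|<m$;
  \item[\rm(c)] if $m\ge4$ and $h=m/4$, then
    $A_{h-1}\equiv B_h\equiv U-h\pmod{m/2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The number $(U+\omega)/2$ has binary digits $(1+\eps_i)/2$, which
  gives the bijection.  Part (a) is the triangle inequality.  The
  difference in (b) is a nonempty signed sum of distinct powers of $2$
  below $m$, and the largest term outweighs the others.  For (c), note
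  that $U-A_{h-1}=\pm h\pm2h$ and $U-B_h=\pm h$.
\end{proof}

\begin{lemma}\label{blocks}
  If $n>10m$, there are sets $C,S\subset\Z_n$ with $0\in S$ such that:
  \begin{enumerate}
  \item[\rm(i)] the sets $c+D$, for $c\in C$, partition $\Z_n\setminus S$;
  \item[\rm(ii)] $\|c-s\|\ge m$ for all $c\in C$ and $s\in S$;
  \item[\rm(iii)] $\|s\|>2m$ for all nonzero $s\in S$;
  \item[\rm(iv)] if $s,\tilde s\in S$ and $\|s-\tilde s\|\le 2m$, then
    $\|s-\tilde s\|<m/2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $n-1=2mq+r$ with $0\le r<2m$, so that $q\ge5$.  Lay out $q$
  disjoint \df{blocks} of $2m$ consecutive integers, the first
  beginning at $1$ and the last ending at $n-1$.  There are at least
  four gaps between successive blocks, so the $r$ spare points can be
  distributed with at most $m/2$ in each gap.  Regard $\{0\}$ as one
  more gap.  Let $S$ be the union of the gaps, and let $C$ consist of
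  the two middle points of every block (see Figure~\ref{fig}).

  The block $\{a+1,\dots,a+2m\}$ is the disjoint union of $a+m+D$ and
  $a+m+1+D$, and it contains every point at distance less than $m$
  from $a+m$ or from $a+m+1$.  This proves (i) and (ii).  Points in
  different gaps are separated by a whole block in both directions
  around the cycle, which proves (iii) and (iv).
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.3cm,y=0.3cm]
\foreach \a in {1,11,20,28,36}
  \draw[rounded corners=2pt] (\a-0.4,-0.6) rectangle (\a+7.4,0.6);
\foreach \x in {0,...,43} \fill (\x,0) circle (0.7pt);
\foreach \x in {4,5,14,15,23,24,31,32,39,40} \fill (\x,0) circle (2pt);
\foreach \x in {0,9,10,19} \draw[fill=white] (\x,0) circle (2pt);
\foreach \x in {0,10,20,30,40} \node[below] at (\x,-0.7) {\small\x};
\end{tikzpicture}
\caption{Blocks for $m=4$ and $n=44$, with $C$ shown as large black
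dots and $S$ as white dots.  For this $m$, the four shapes give the
formations $(A_0,A_1,A_2,A_3)=\pm(0,1,2,3)$ and $\pm(0,-1,2,1)$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{main}]
  We may assume $k\ge2$.  Let $m$ be the power of $2$ with
  $m/2<k\le m$.  Then $n>10m$, so Lemma~\ref{blocks} supplies sets $C$
  and $S$.  Label the walkers $0,1,\dots,k-2$ and $\omega$, and call
  walker $0$ the \df{leader}.  The walkers are \df{in formation}, with
  shape $\eps$, if
  \[
  X^{(j)}_t=X^{(0)}_t+A_j(\eps)\qquad\text{for every label $j$.}
  \]
  In that case we also have $X^{(\omega)}_t=X^{(j)}_t+B_j(\eps)$.

  Start in formation, with the leader's position and the shape
  independent and uniform.  Each round is governed by an independent
  random \df{instruction}, of one of two kinds.
  \begin{itemize}
  \item \emph{Shift by $s$}, where $s\in S$.  Keep the shape, and set
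    $X^{(j)}_{t+1}=X^{(j)}_t+s$.
  \item \emph{Regroup at $c$}, where $c\in C$.  Draw a new uniform
    shape $\eps'$, independently of everything else, and set
    $X^{(j)}_{t+1}=X^{(\omega)}_t+c+A_j(\eps')$.
  \end{itemize}
  On $K_n^*$, put $N=n$.  On $K_n$, put $N=n-1$ and leave out the shift
  by $0$.  Give each shift probability $1/N$ and each regrouping
  probability $m/N$; these add up to $1$ by (i).  Every round ends in
  formation, and when a regrouping replaces $\eps$ by $\eps'$ we have
  \begin{equation}\label{key}
    X^{(j)}_{t+1}-X^{(j')}_t=c+A_j(\eps')+B_{j'}(\eps)
    \qquad\text{for all labels $j,j'$.}
  \end{equation}

  \medskip\noindent\emph{Each walker performs a simple random walk.}
  Fix $j$, condition on all the instructions, and let
  $\eps^0,\eps^1,\dots$ be the successive shapes drawn.  By
  \eqref{key} with $j'=j$, the step of walker $j$ in the $\ell$th
  regrouping is $c+U(\eta^\ell)$, where $\eta^\ell$ takes its $i$th
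  sign from $\eps^\ell$ if $j_i=1$ and from $\eps^{\ell-1}$ if
  $j_i=0$.  No sign is used twice, so the $\eta^\ell$ are independent
  uniform shapes.  Hence, given the instructions, the steps are
  independent, being uniform on $c+D$ in a regrouping at $c$ and equal
  to $s$ in a shift by $s$.  The instructions are i.i.d., so the steps
  are i.i.d., and by (i) each permitted step has probability $1/N$.
  Finally, $X^{(0)}_0$ is uniform and independent of all shapes and
  instructions, so the same is true of $X^{(j)}_0$.

  \medskip\noindent\emph{There are no collisions.}
  By (b), walkers in formation occupy distinct vertices.  It remains
  to check that $X^{(j)}_{t+1}-X^{(j')}_t\neq0$ for $j<j'$.  In a shift
  this difference is $s+A_j(\eps)-A_{j'}(\eps)$, which is nonzero by
  (b) and (iii).  In a regrouping it is given by \eqref{key}, and is
  nonzero because (a) and (ii), the latter with $s=0$, give
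  \[
  |A_j(\eps')+B_{j'}(\eps)|\le j+\omega-j'<m\le\|c\|.
  \]

  \medskip\noindent\emph{The coupling is Markovian.}
  The leader moves to $X^{(0)}_t+s$ or to $X^{(\omega)}_t+c$, according
  to an instruction that is independent of the past, so her move is of
  the required kind.  Now let it be the turn of walker $j>0$.  The
  leader has moved and walker $\omega$ has not, so the current
  positions reveal
  \[
  G=X^{(0)}_{t+1}-X^{(\omega)}_t .
  \]
  In a regrouping, $G=c\in C$.  In a shift, $G=s-U(\eps)$ is at
  distance less than $m$ from $s$, so $G\notin C$ by (ii).  Thus walker
  $j$ can tell which kind of round is in progress.

  In a regrouping, all that the history says about $\eps'$ is the
  values $A_i(\eps')=X^{(i)}_{t+1}-X^{(0)}_{t+1}$ for the labels $i<j$,
  and these are on view.  Given the history, then, $\eps'$ is uniform
  among the shapes consistent with those values, and so the law of the
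  destination $X^{(0)}_{t+1}+A_j(\eps')$ depends only on the current
  positions.

  In a shift, it suffices to show that the current positions determine
  $s$.  First, they determine $U(\eps)$ modulo $m/2$.  This is trivial
  if $m=2$.  Otherwise let $h=m/4$, and note that $h-1$ and $h$ are
  labels, since $h\le m/2-1\le k-2$.  If $j\le h$, then neither $h$ nor
  $\omega$ has moved, and their positions differ by $B_h(\eps)$.  If
  $j>h$, then both $0$ and $h-1$ have moved, and their positions differ
  by $A_{h-1}(\eps)$.  Either way, (c) gives the residue.

  Now suppose that a shift by $s$ with shape $\eps$, and a shift by
  $\tilde s$ with shape $\tilde\eps$, present walker $j$ with the same
  positions.  Then the integer $\Delta=U(\eps)-U(\tilde\eps)$ is a
  multiple of $m/2$.  The two values of $G$ agree, so
  $s-\tilde s=\Delta$ in $\Z_n$.  Since $|\Delta|<2m<n/2$, part (iv)
  gives $|\Delta|<m/2$.  Therefore $\Delta=0$ and $s=\tilde s$.
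\end{proof}

The last two paragraphs are the only reason for spreading the spare
points over several gaps.  When just the walkers with labels below
$m/2$ have shifted, the sign $\eps_{d-1}$ cannot be read from either
group.  If $s$ and $s+m$ were both available as shifts, the next walker
could not tell them apart.

We remark that the coupling has minimum entropy in the sense of
\cite{AHMWW}: it uses no more randomness per round than a single walker
does.  Indeed, by (i) each step of the leader identifies the
instruction, and in a regrouping her step $c+U(\eps)$ also identifies
the outgoing shape.  So the first $t$ rounds are determined by her
trajectory up to time $t$ together with the $d$ signs of the shape at
time $t$.

Note also that the probability of the shift by $0$ played no part in
the avoidance or in the Markov property.  Giving it any probability
$p\in[0,1)$, and rescaling the others, we obtain
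Theorem~\ref{main} for the walk that rests with probability $p$ and
otherwise moves to a uniformly random different vertex.

\section{Open Problems}

The largest Markovian avoidance coupling on a complete graph is now
known to have linear size, but several finer questions remain.  The
last two below were raised in \cite{AHMWW}.

\begin{enumerate}

\item\textbf{The price of having no memory.}  With memory,
  $\lceil n/4\rceil$ walkers can be coupled on $K_n$ \cite{F}.  Can a
  Markovian coupling do as well for all large $n$?  We have chosen the
  constant $20$ for ease of proof.

\item\textbf{Upper bounds.}  Is there a constant $\alpha<1$ such that
  no Markovian avoidance coupling on $K_n$ or $K_n^*$ has more than
  $\alpha n$ walkers when $n$ is large?

\item\textbf{Monotonicity.}  Does the existence of a Markovian
  avoidance coupling persist when a vertex is added, or when a walker
  is removed?  By Theorem~\ref{main}, any counterexample must have more
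  than $n/20$ walkers on $n$ vertices.

\end{enumerate}

\end{document}
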